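\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\begin{document}

\title[Brezis-Nirenberg problem in star-shaped domains]
{The possible numbers of positive solutions to the Brezis-Nirenberg problem in star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
-\Delta u=u^{\frac{N+2}{N-2}}+\e u,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
for $N\ge 6$ and small $\e>0$. Cao, Luo and Peng expressed the number of its solutions through the critical points of functions built from Green's function. We determine all the values that this count takes on nondegenerate, strictly star-shaped domains. A sequence $(n_k)_{k\ge1}$ gives the numbers of $k$-bubble solutions of such a domain if and only if it has finite support, $n_1$ is odd, and $n_k$ is even for every $k\ge2$.

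In particular, multiple blow-up occurs in star-shaped domains, and every odd number is the exact number of solutions in one of them. The examples can be taken arbitrarily close to convex. This answers a question of Cao, Luo and Peng and a question of K\"onig and Laurain.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the Brezis-Nirenberg problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=u^{\frac{N+2}{N-2}}+\e u,&\text{in }\Omega,\\
u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge5$ and $\e>0$ is small. We call $\Omega$ \emph{strictly star-shaped} if, for some choice of the origin, $x\cdot\nu>0$ on $\partial\Omega$, where $\nu$ is the outward normal.

A solution exists whenever $\e$ lies between $0$ and the first Dirichlet eigenvalue $\lambda_1$ \cite{BN}. In a strictly star-shaped domain there is none for $\e=0$ \cite{P}, so solutions blow up as $\e\to0$. Their behavior is governed by the Dirichlet Green's function of $-\Delta$. We write it as $G=S-H$, where $S$ is the fundamental solution, and we let $R(x)=H(x,x)$ be the Robin function.

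Blow-up at one point takes place at a critical point of $R$ \cite{Han,Rey}, and a nondegenerate critical point carries exactly one such solution \cite{Gl}. Blow-up at $k$ distinct points $a=(a_1,\dots,a_k)$ means that
\begin{equation}\label{conc}
|\nabla u_\e|^2\rightharpoonup \mathcal S^{N/2}\sum_{j=1}^k\delta_{a_j},
\end{equation}
where $\mathcal S$ is the Sobolev constant. Let $M_k(a)$ be the matrix with diagonal entries $R(a_j)$ and off-diagonal entries $-G(a_i,a_j)$. For $\mu\in(0,\infty)^k$ set
\[
\Psi_k(a,\mu)=\langle M_k(a)\mu,\mu\rangle-\frac{2\beta}{q}\sum_{j=1}^k\mu_j^q,\qquad q=\frac4{N-2}<2 .
\]
For a suitable $\beta=\beta(N)>0$, this is a multiple of the function of \cite{MP,CLP}, written in the variables $\mu_j=\lambda_j^{(N-2)/2}$. Changing $\beta$ only rescales $\mu$.

We say that $\Omega$ is \emph{nondegenerate} if every critical point of every $\Psi_k$ is nondegenerate; see \cite{BMP,CLP} on the genericity of this condition. We denote by $n_k(\Omega)$ the number of critical points of $\Psi_k$, up to permutation of the indices. A solution of \eqref{BN} \emph{has $k$ bubbles} if $\big|\int_\Omega|\nabla u|^2-k\mathcal S^{N/2}\big|<\frac12\mathcal S^{N/2}$.

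Musso and Pistoia \cite{MP} constructed solutions satisfying \eqref{conc}. Cao, Luo and Peng \cite{CLP} proved their local uniqueness for $N\ge6$. They deduced that the number of solutions of \eqref{BN} equals the total number of critical points of the functions $\Psi_k$. Besides nondegeneracy, they assume that \eqref{BN} has no solution for $\e=0$, which they call Assumption A.

What this formula can give has remained unclear. In a convex domain $\Psi_k$ has no critical point for $k\ge2$ \cite{GT}, and $R$ has only one \cite{CT}. The examples of multiple blow-up in \cite{MP,PRV,MRV} are dumbbells and annuli. For annuli Assumption A fails, and for dumbbells it is hard to decide. Two questions were left open.
\begin{enumerate}
\item[(Q1)] Is there a non-convex domain which satisfies Assumption A and for which $\Psi_k$ has nondegenerate critical points? See \cite[Remark 1.4]{CLP}; the question is repeated in \cite{GM}.
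\item[(Q2)] Is multiple blow-up impossible in star-shaped domains, as it is in convex ones? See \cite[Remark 1.2(c)]{KL}.
\end{enumerate}
We answer (Q1) in the affirmative and (Q2) in the negative, by finding all the sequences $(n_k(\Omega))$ that occur. The first result is a restriction on them.

\begin{Thm}\label{th1}
Let $N\ge5$, and let $\Omega$ be strictly star-shaped and nondegenerate. Then $\sum_kn_k(\Omega)<\infty$, the number $n_1(\Omega)$ is odd, and $n_k(\Omega)$ is even for every $k\ge2$.
\end{Thm}

Our main result is that there is no other restriction.

\begin{Thm}\label{th2}
Let $N\ge5$ and $K\ge1$. Let $n_1\ge1$ be odd, and let $n_2,\dots,n_K\ge0$ be even. Then there is a smooth, bounded, strictly star-shaped and nondegenerate domain $\Omega\subset\R^N$ such that
\[
n_k(\Omega)=n_k\ \text{ for }k\le K,\qquad n_k(\Omega)=0\ \text{ for }k>K.
\]
Given $\sigma>0$, one can also require that $\Omega$ has inradius $1$ and that all principal curvatures of $\partial\Omega$ are at least $-\sigma$.
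\end{Thm}

For solutions of \eqref{BN} this gives the following classification.

\begin{Thm}\label{th3}
Let $N\ge6$, and let $(n_k)_{k\ge1}$ be nonnegative integers. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a strictly star-shaped, nondegenerate domain in which, for all small $\e>0$, problem \eqref{BN} has exactly $\sum_kn_k$ solutions, and $n_k$ of them have $k$ bubbles.
\item[(ii)] Only finitely many $n_k$ are nonzero, $n_1$ is odd, and $n_k$ is even for all $k\ge2$.
\end{enumerate}
\end{Thm}

Even the simplest cases show that the Robin function alone says little about the number of solutions.

\begin{Cor}\label{cor}
Let $N\ge6$. Every odd number is the exact number of solutions of \eqref{BN}, for all small $\e$, in some strictly star-shaped domain. Moreover, for every $k\ge2$ there is a strictly star-shaped domain whose Robin function has a single critical point, which is nondegenerate, and in which \eqref{BN} has exactly three solutions for all small $\e$. They have $1$, $k$ and $k$ bubbles.
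\end{Cor}

\begin{Rem}
For $N=5$, Theorem \ref{th2} and Theorems A and B below give domains in which exactly $n_k$ sets of $k$ points occur in \eqref{conc}. We do not count the solutions in that dimension, and we do not treat $N=3,4$. Our results concern small $\e$. They leave open whether \eqref{BN} has at most one solution for every $\e\in(0,\lambda_1)$ in a convex domain.
\end{Rem}

Let us describe the proof of Theorem \ref{th2}. The domain is an exponentially small perturbation of a wide convex domain that resembles the product of a ball with $\R^2$. The bubbles lie in the plane. They attract each other with an exponentially decaying force, and they move in an external potential which we can prescribe almost freely through the boundary.

We choose a potential with one valley, which slopes down towards the origin. At distance about $(k-1)\ell$ along the valley we insert a small closed curve on which the transversal force vanishes and the longitudinal force points outwards. No bubble can rest there alone. It can do so only at the end of a chain under tension that reaches back to the origin, and the length of that chain forces it to have exactly $k$ members. Chains with different $k$ arrive at different places near the origin, so their numbers can be adjusted independently.

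Balancing exponentially small interactions against a weak external force is familiar from the construction of spike clusters \cite{KW,ACW}. Long, nearly convex domains were used by Gladiali and Grossi \cite{GG} to produce solutions with many critical points. What is needed here in addition is a device that separates the different values of $k$, and control of \emph{all} the critical points of all the $\Psi_k$.

The paper is arranged as follows. Section \ref{s2} contains general estimates for critical points and the proof of Theorem \ref{th1}. In Section \ref{s3} we construct the domains and locate the critical points roughly. Theorems \ref{th2} and \ref{th3} are proved in Section \ref{s4}. The estimates for Green's function are proved in Section \ref{s5}, and two elementary lemmas in Appendix \ref{app}. The letters $c$ and $C$ denote positive constants that may change from line to line.

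\section{Estimates on critical points and proof of Theorem \ref{th1}}\label{s2}

The pair $(a,\mu)$ is a critical point of $\Psi_k$ if and only if, for every $j$,
\begin{align}
R(a_j)\mu_j-\sum_{i\ne j}G(a_j,a_i)\mu_i&=\beta\mu_j^{q-1},\label{E1}\\
\mu_j\nabla R(a_j)&=2\sum_{i\ne j}\mu_i\nabla G(a_j,a_i).\label{E2}
\end{align}
Here $\nabla G$ is the gradient in the first variable. From \eqref{E1} we get
\begin{equation}\label{basic}
G(a_i,a_j)^2<R(a_i)R(a_j)\quad(i\ne j),\qquad R(a_j)\mu_j^{2-q}\ge\beta .
\end{equation}
We put $\Gamma=\sum_j\mu_jG(\cdot,a_j)$. Equation \eqref{E2} says that the gradient of $\Gamma-\mu_jS(\cdot,a_j)$ vanishes at $a_j$.

The first lemma is a version of the reflection argument of \cite{GNN}.

\begin{Lem}\label{refl}
Let $|e|=1$, and let $x^*$ be the reflection of $x$ in the plane $\{x\cdot e=\lambda\}$. Suppose that $x^*\in\Omega$ whenever $x\in\overline\Omega$ and $x\cdot e>\lambda$. Then no critical point of $\Psi_k$ satisfies $\max_ja_j\cdot e=\lambda$.
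\end{Lem}

\begin{proof}
Suppose that $a_1\cdot e=\lambda\ge a_j\cdot e$ for all $j$. The function $v(x)=\Gamma(x^*)-\Gamma(x)$ is superharmonic in $\Sigma=\Omega\cap\{x\cdot e>\lambda\}$. The singularities at the poles that lie on the plane cancel. Hence $v$ vanishes on the plane, and it is positive on the rest of $\partial\Sigma$. Hopf's lemma gives $\partial_ev(a_1)>0$. On the other hand,
\[
\partial_ev(a_1)=-2\,\partial_e\big(\Gamma-\mu_1S(\cdot,a_1)\big)(a_1)=0 .\qedhere
\]
\end{proof}

Next we prove compactness. The behavior near the boundary is treated in the spirit of \cite{BLR}.

\begin{Prop}\label{cpt}
Let $\Omega_t$, $t\in[0,1]$, be a smooth family of domains that are strictly star-shaped with respect to the origin. There is $c>0$, independent of $t$ and $k$, such that every critical point of $\Psi_k$ for $\Omega_t$ satisfies
\[
\operatorname{dist}(a_j,\partial\Omega_t)\ge c,\qquad|a_i-a_j|\ge c\quad(i\ne j),\qquad c\le\mu_j\le 1/c .
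\]
In particular, $k$ is bounded.
\end{Prop}

\begin{proof}
Let $a_1$ be the point closest to the boundary, and let $d$ be its distance. The maximum principle gives $H(a_i,a_j)\le Cd^{2-N}$. Thus \eqref{basic} yields $S(a_i,a_j)\le Cd^{2-N}$, that is, $|a_i-a_j|\ge cd$.

Suppose that $d\to0$ along a sequence. After a rigid motion and a dilation by $1/d$, the domains converge to $\{x_N>0\}$ and $a_1=e_N$. The Robin functions converge in $C^1_{loc}$ to a positive multiple of $x_N^{2-N}$, so $\partial_NR(a_1)<0$ eventually.

Now choose any index $i\ne1$ for each member of the sequence, and pass to a subsequence. If $a_i$ stays bounded, it converges to a point $p\ne e_N$ with $p_N\ge1$. Let $\bar p$ be the reflection of $p$ in $\{x_N=0\}$. Then $\partial_NG(a_1,a_i)$ converges to a positive multiple of
\[
\frac{p_N-1}{|e_N-p|^N}+\frac{p_N+1}{|e_N-\bar p|^N}>0 .
\]
If $|a_i|\to\infty$, we use the interior and boundary Harnack inequalities. They show that $G(\cdot,a_i)/G(a_1,a_i)$ converges to a positive harmonic function on the half-space that vanishes on its boundary. This function is $x_N$. Hence eventually $\partial_NG(a_1,a_i)>0$ for all $i\ne1$, which contradicts \eqref{E2}.

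So $d\ge c$, and \eqref{basic} gives $\mu_j\ge c$. For the upper bound, differentiate the identity $M_k^{r\Omega}(ra)=r^{2-N}M_k^\Omega(a)$ at $r=1$ and use Hadamard's formula. By \eqref{E1} and \eqref{E2},
\[
\int_{\partial\Omega_t}(x\cdot\nu)|\nabla\Gamma|^2=(N-2)\langle M_k(a)\mu,\mu\rangle=(N-2)\beta\sum_j\mu_j^q .
\]
Since $\int_{\partial\Omega_t}|\nabla\Gamma|=\sum_j\mu_j$, the left side is at least $c(\sum_j\mu_j)^2$. As $q<2$, the $\mu_j$ are bounded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Finiteness follows from Proposition \ref{cpt} and nondegeneracy. Write $\Omega=\{r\omega:0\le r<\varrho(\omega),\ |\omega|=1\}$, and join $\Omega$ to the unit ball through the radial functions $(1-t)\varrho+t$. By Proposition \ref{cpt}, the total Brouwer degree of $\nabla\Psi_k$ does not depend on $t$.

In the ball, Lemma \ref{refl} places every $a_j$ at the center. So there is no critical point for $k\ge2$. For $k=1$ there is exactly one, and it is a nondegenerate minimum, because $R$ is a multiple of $(1-|x|^2)^{2-N}$. Permutations act freely on the critical points and preserve the Morse index. Therefore the sum of $(-1)^{\rm index}$ over the $n_k(\Omega)$ orbits is $1$ for $k=1$ and $0$ for $k\ge2$.
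\end{proof}

\section{Construction of the domains}\label{s3}

Fix $K$ and $n_1,\dots,n_K$ as in Theorem \ref{th2}. Write $x=(x',z)\in\R^{N-2}\times\R^2$ and $z=(s,y)$. Let $B\subset\R^{N-2}$ be the ball centered at $0$ whose first Dirichlet eigenvalue is $1$, and let $r_0$ be its radius. Let $G_\C$, $R_\C$ and $P$ be the Green's function, the Robin function and the Poisson kernel of $\C=B\times\R^2$.

The number $R_0=R_\C(0,z)>0$ does not depend on $z$, and $G_\C((0,z),(0,\tilde z))=g(|z-\tilde z|)$ for a function $g$. Separation of variables writes $g$ as a positive combination of Bessel functions $K_0(\kappa d)$, where $\kappa^2$ runs over the radial eigenvalues of $B$. Hence $g>0$, $g'<0$, $g(0^+)=\infty$, and
\begin{equation}\label{g}
g(d)\sim c\,d^{-1/2}e^{-d},\qquad g'/g\to-1,\qquad g''/g\to1\qquad\text{as }d\to\infty .
\end{equation}
Define $\gamma>0$ and a probability density $\mathcal P$ on $\R^2$ by
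\[
\gamma\,\mathcal P(z)=\frac{r_0}2\int_{\partial B}P\big((0,z),(\xi,0)\big)^2\,d\xi .
\]
This density is smooth, positive and radial, and it decays exponentially.

With $\langle y\rangle=\sqrt{1+y^2}$, the convolution of $\mathcal P$ with $(s,y)\mapsto\langle y\rangle$ is a smooth even function $\psi(y)$. It satisfies $\psi''>0$, $\psi'(+\infty)=1$ and $\psi''(+\infty)=0$.

\subsection{The model potential}
Put
\[
\delta=\frac1{10K},\qquad c_j=3Kj,\qquad I_j=[c_j-K,c_j+K].
\]
Let $\rho\le\frac1{10}$ and $W_*$ be given by Lemma \ref{oval}. For $2\le j\le K$ define
\[
W_j(t,y)=W_*(t-c_j,y),\qquad U_j(t,y)=\psi(y)+\delta t+W_j(t,y).
\]
The zero set of $\partial_yU_j$ consists of the line $\{y=0\}$ and the circle
\[
O_j=\{(c_j+\rho\cos\theta,\,2+\rho\sin\theta):\theta\in\R/2\pi\mathbb Z\},
\]
and $\nabla\partial_yU_j\ne0$ on both. Moreover,
\begin{equation}\label{force}
-\partial_tU_j=-\delta\ \text{ on }\{y=0\},\qquad-\partial_tU_j=\tau(\theta):=1-\rho^2\sin2\theta\ \text{ on }O_j .
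\end{equation}

For $2\le k\le K$ and $1\le j\le k-1$ set
\begin{equation}\label{chain}
T^k_j(\theta)=\tau(\theta)-(k-1-j)\delta,\qquad t^k_k(\theta)=c_k+\rho\cos\theta,\qquad t^k_j=t^k_{j+1}+\log T^k_j .
\end{equation}
These will be the tensions and positions of a chain that ends on $O_k$. Since $0.89\le T^k_j\le1.01$, every $t^k_j$ lies in the interior of $I_k$. The intervals $I_2,\dots,I_K$ are disjoint subsets of $(0,\infty)$, and $O_j$ lies over the interior of $I_j$.

\begin{Lem}\label{F}
There is $f\in C_c^\infty(\R)$ such that $F=-\delta\psi'-f'$ has the following properties.
\begin{enumerate}
\item[(a)] $F$ has exactly $n_1$ zeros, and they are simple.
\item[(b)] For $2\le k\le K$, the function $E_k(\theta)=F(t^k_1(\theta))+T^k_1(\theta)$ has exactly $n_k$ zeros on $\R/2\pi\mathbb Z$, and they are simple.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $k\ge2$ and consider the closed curve $\theta\mapsto(t^k_1,T^k_1)$. Its second coordinate attains its minimum $T_{\min}>0$ only at $\theta=\pi/4$ and $\theta=5\pi/4$. The corresponding values of $t^k_1$ differ by $\sqrt2\rho$, and $(t_1^k)'(\pi/4)=-\rho/\sqrt2\ne0$.

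Hence there are $\sigma_0>0$ and a compact interval $J\subset I_k$ around $t^k_1(\pi/4)$ with the following property. The part of the curve in $J\times[0,T_{\min}+\sigma_0]$ comes from a single arc of parameters, and it is the graph of a smooth function $\phi<T_{\min}+\sigma_0$ on $J$.

Choose $-F$ positive on $I_k$, smaller than $T_{\min}$ outside the interior of $J$, and smaller than $T_{\min}+\sigma_0$ on $J$. Then $-F-\phi$ is negative at both ends of $J$. As $n_k$ is even, we can arrange that it has exactly $n_k$ zeros in $J$, all simple. This gives (b).

Extend $F$ so that it is positive on $(-\infty,-1]$, negative on $[0,\infty)$, and equal to $-\delta\psi'$ outside a compact set. As $n_1$ is odd, we can give it exactly $n_1$ simple zeros in $(-1,0)$. Finally, by increasing $F$ to the left of $-1$, or decreasing it to the right of $I_K$, we obtain $\int_\R(F+\delta\psi')=0$. Then $f$ can be taken with compact support.
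\end{proof}

Choose $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$ and $\|f\|_\infty\|\chi'\|_\infty\le\frac12\psi'(1)$. Put
\[
W_1(t,y)=f(t)\chi(y),\qquad U_1(t,y)=\psi(y)+\delta\psi(t)+W_1(t,y).
\]
Then $|\partial_yU_1|\ge c\min\{1,|y|\}$. On $\{y=0\}$ we have $\partial_yU_1=0$, $\partial_y^2U_1>0$ and $-\partial_tU_1=F$.

For large $\ell$, the model potential is
\[
V_\ell(s,y)=\psi(y)+\delta\psi(s)+\sum_{j=1}^KW_j\big(s-(j-1)\ell,\,y\big).
\]
Its gradient is bounded uniformly in $\ell$, and
\begin{equation}\label{window}
\nabla V_\ell\big((j-1)\ell+t,\,y\big)\to\nabla U_j(t,y)\quad\text{in }C^1_{loc}(\R^2)\text{ as }\ell\to\infty .
\end{equation}

\subsection{The domains}
From now on, limits are taken as $\ell\to\infty$, and constants do not depend on $\ell$. Put $\Lambda=\log\ell$. By Lemma \ref{dense} and a diagonal choice, there are $b_{j,\ell}\in C_c^\infty(\{|z|<\Lambda\})$ with
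\begin{equation}\label{b}
\|b_{j,\ell}\|_{C^2}\le\Lambda,\qquad\|\mathcal P*b_{j,\ell}-W_j\|_{C^2(\R^2)}\to0 .
\end{equation}
Define
\[
b(s,y)=\sum_{j=1}^Kb_{j,\ell}\big(s-(j-1)\ell,y\big),\qquad h(s,y)=\langle y\rangle+\delta\langle s\rangle+b(s,y),\qquad\eta=\frac{2g(\ell)}\gamma,
\]
and
\[
\Omega_\ell=\{\Phi<1\},\qquad\Phi(x',z)=\frac{|x'|^2}{r_0^2}+\eta\,h(z).
\]

The set $\Omega_\ell$ is bounded and contains the origin. We have $z\cdot\nabla h=h+O(\ell\Lambda)$, and $\eta h\le1$ on $\{\Phi=1\}$. So on this level set
\[
x\cdot\nabla\Phi=2(1-\eta h)+\eta\,z\cdot\nabla h\ge1-o(1).
\]
Thus $\Omega_\ell$ is a smooth, strictly star-shaped domain.

The function $\Phi-\eta b$ is convex, and $|\nabla\Phi|\ge c$ at the boundary points that lie over the support of $b$. Therefore
\begin{equation}\label{curv}
\text{the principal curvatures of $\partial\Omega_\ell$ are at least $-C\eta\Lambda$, and the inradius tends to $r_0$.}
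\end{equation}

In the rest of the paper $G$, $R$ and $\Psi_k$ refer to $\Omega_\ell$. The following estimates are proved in Section \ref{s5}.

\begin{Prop}\label{green}
For large $\ell$, the following hold uniformly for $|z|,|\tilde z|\le2K\ell$.
\begin{enumerate}
\item[(i)] At the point $((0,z),(0,\tilde z))$, the function $G-G_\C$ and all its derivatives of order at most two are bounded by $e^{-\ell/2}e^{-|z-\tilde z|}$.
\item[(ii)] $R(0,z)=R_0+2g(\ell)\big(V_\ell(z)+o(1)\big)$, where $o(1)$ tends to zero in $C^2$.
\item[(iii)] $D^2_{x'}R(0,z)$ converges to a positive multiple of the identity.
\end{enumerate}
\end{Prop}

We can now locate all the critical points roughly. No bound on $k$ is assumed. Let $\mu_*=(\beta/R_0)^{1/(2-q)}$.

\begin{Prop}\label{loc}
Let $\ell$ be large, and let $(a,\mu)$ be a critical point of $\Psi_k$. Then $k\le K$ and $\mu_j=\mu_*+o(1)$. After a permutation, $a_j=(0,z_j)$ with $z_j=(s_j,y_j)$ and
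\begin{equation}\label{rough}
|y_j|\le C\Lambda,\qquad-C\Lambda\le s_j\le(K-1)\ell+C\Lambda,\qquad s_{j+1}-s_j\ge\ell-C\Lambda .
\end{equation}
\end{Prop}

\begin{proof}
Lemma \ref{refl} applies to any plane for which $\Phi(x^*)<\Phi(x)$ on the outer side. This holds for the planes $\{x'\cdot e=\lambda\}$ with $\lambda>0$, so all the $a_j$ lie in $\{x'=0\}$.

Let $C_1$ be large, and consider the half-spaces
\[
\{\pm y>\lambda\},\qquad\{s<-\lambda\},\qquad\{s>(K-1)\ell+\lambda\},\qquad\text{where }\lambda\ge C_1\Lambda .
\]
On each of them $b=0$, and reflection in the bounding plane strictly decreases $\langle y\rangle+\delta\langle s\rangle$. If the reflected point lies over the support of $b$, the decrease is at least $\delta(\lambda-\Lambda-1)$, which exceeds $\Lambda\ge\|b\|_\infty$. So $\Phi(x^*)<\Phi(x)$ again, and we obtain the first two estimates in \eqref{rough}.

Put $d_{ij}=|z_i-z_j|$. By \eqref{basic} and Proposition \ref{green}, $d_{ij}\ge c$ and $\mu_j\ge c$. In particular $k\le C\ell^2$. Since $c\le d_{ij}\le C\ell$, \eqref{g} gives
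\begin{equation}\label{gg}
e^{-d_{ij}}\le C\ell^{1/2}g(d_{ij}),\qquad d_{ij}\,g'(d_{ij})\le-c\,g(d_{ij}).
\end{equation}
Take the scalar product of \eqref{E2} with $\mu_ja_j$ and sum over $j$. Proposition \ref{green}(i) yields
\[
\sum_j\mu_j^2\,a_j\cdot\nabla R(a_j)=2\sum_{i<j}\mu_i\mu_j\Big(d_{ij}\,g'(d_{ij})+O\big(\ell e^{-\ell/2}e^{-d_{ij}}\big)\Big).
\]
By Proposition \ref{green}(ii), $|a_j\cdot\nabla R(a_j)|\le C\ell\eta$. Using \eqref{gg} we get
\begin{equation}\label{virial}
\sum_{i<j}\mu_i\mu_j\,g(d_{ij})\le C\ell\eta\sum_j\mu_j^2 .
\end{equation}

Next multiply \eqref{E1} by $\mu_j$ and sum. As $G(a_i,a_j)\le2g(d_{ij})$, \eqref{virial} gives $\sum\mu_j^2\le C\sum\mu_j^q$. By H\"older's inequality, $\sum\mu_j^2\le Ck\le C\ell^2$. Returning to \eqref{virial}, we find $g(d_{ij})\le C\ell^3\eta$, and so $d_{ij}\ge\ell-C\Lambda$.

Ordering the points by $s_j$ gives the last estimate in \eqref{rough}, and hence $k\le K$. Now the $\mu_j$ are bounded and $G(a_i,a_j)\to0$. Thus \eqref{E1} gives $\mu_j\to\mu_*$.
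\end{proof}

\section{Proofs of Theorem \ref{th2} and Theorem \ref{th3}}\label{s4}

We first identify the possible limits of critical points.

\begin{Prop}\label{limit}
Consider critical points of $\Psi_k$ along a sequence $\ell\to\infty$, ordered as in Proposition \ref{loc}. Put $t_j=s_j-(j-1)\ell$. Along a subsequence the following hold.
\begin{enumerate}
\item[(a)] If $k=1$, then $y_1\to0$ and $t_1$ converges to a zero of $F$.
\item[(b)] If $k\ge2$, there is a zero $\theta$ of $E_k$ such that $t_j\to t^k_j(\theta)$ for all $j$, $y_j\to0$ for $j<k$, and $y_k\to2+\rho\sin\theta$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $T_j=g(|z_{j+1}-z_j|)/g(\ell)$ for $1\le j<k$, and let $T_0=T_k=0$. By \eqref{rough}, points that are not neighbors contribute $o(g(\ell))$ to \eqref{E2}. Also, the direction of $z_{j+1}-z_j$ tends to $(1,0)$.

Divide \eqref{E2} by $2g(\ell)\mu_j$, and use \eqref{g} and Proposition \ref{green}. This gives
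\begin{align*}
-\partial_sV_\ell(z_j)&=(1+o(1))T_{j-1}-(1+o(1))T_j+o(1),\\
\partial_yV_\ell(z_j)&=o(1)\,(1+T_{j-1}+T_j).
\end{align*}
As $\nabla V_\ell$ is bounded, induction on $j$ shows that the $T_j$ are bounded. Hence
\begin{equation}\label{bal}
-\partial_sV_\ell(z_j)=T_{j-1}-T_j+o(1),\qquad\partial_yV_\ell(z_j)=o(1).
\end{equation}
By the second equation, each $z_j$ approaches either the line $\{y=0\}$ or one of the circles $O_m+((m-1)\ell,0)$ with $2\le m\le K$.

Suppose that $k=1$, so that $\partial_sV_\ell(z_1)\to0$. By \eqref{force}, this excludes the circles. On the line, $\partial_sV_\ell(s,0)=-F(s)$. Since $F(\pm\infty)=\mp\delta$, we obtain (a).

Now suppose that $k\ge2$. By \eqref{rough}, $s_k\to+\infty$. By \eqref{bal}, $-\partial_sV_\ell(z_k)\ge-o(1)$, whereas $-\partial_sV_\ell(s_k,0)\to-\delta$. So $z_k$ cannot approach the line. Along a subsequence, there are $m\ge2$ and $\theta$ such that
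\[
z_k-((m-1)\ell,0)\to(c_m+\rho\cos\theta,\,2+\rho\sin\theta),\qquad T_{k-1}\to\tau(\theta)=T^m_{m-1}(\theta).
\]

We follow the chain to the left. If $T_j$ has a positive limit, then \eqref{g} and $|y_{j+1}-y_j|\le C\Lambda$ give
\[
s_{j+1}-s_j=\ell-\log T_j+o(1).
\]
Thus $s_{k-1}-(m-2)\ell\to t^m_{m-1}(\theta)\in I_m$. For $m>2$ the circle $O_{m-1}$ does not lie over $I_m$, and for $m=2$ there is no circle nearby. In both cases $y_{k-1}\to0$.

If $m>2$, then \eqref{force} and \eqref{bal} give
\[
T_{k-2}\to T^m_{m-1}(\theta)-\delta=T^m_{m-2}(\theta)>0 .
\]
In particular $k>2$, so the chain has a further point and the argument can be repeated. After $m-1$ steps we reach the index $i=k-m+1\ge1$, for which
\[
z_i\to(t^m_1(\theta),0),\qquad T_i\to T^m_1(\theta).
\]
Since $s_i$ is bounded, \eqref{rough} leaves no room for a point to its left. Hence $i=1$ and $m=k$. Finally, \eqref{bal} with $j=1$ gives $F(t^k_1(\theta))=-T^k_1(\theta)$, that is, $E_k(\theta)=0$.
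\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Fix $k\le K$. By Lemma \ref{F}, Proposition \ref{limit} lists exactly $n_k$ distinct limit configurations. We show that for large $\ell$ there is exactly one critical point near each of them, and that it is nondegenerate.

The domain is invariant under $O(N-2)$. So a configuration in $\{x'=0\}$ is critical as soon as it is critical in the variables $(t_j,y_j,\mu_j)$. Consider \eqref{E1} together with the $z$-components of \eqref{E2}, the latter divided by $2g(\ell)$. By \eqref{g}, \eqref{window} and Proposition \ref{green}, these equations converge in $C^1_{loc}$ to the system
\begin{equation}\label{sys}
\begin{gathered}
R_0\mu_j=\beta\mu_j^{q-1},\qquad\mu_j\,\partial_yU_j(t_j,y_j)=0,\\
-\mu_j\,\partial_tU_j(t_j,y_j)=\mu_{j-1}e^{t_{j-1}-t_j}-\mu_{j+1}e^{t_j-t_{j+1}} .
\end{gathered}
\end{equation}
Terms with index $0$ or $k+1$ are omitted. With $\mu_j=\mu_*$, each of the $n_k$ configurations solves \eqref{sys}.

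We check that the Jacobian of \eqref{sys} is invertible there, by eliminating the variables in turn. The first group of equations determines the $\mu_j$, with derivative $(2-q)R_0\ne0$. For $k=1$, the remaining equations reduce to $y_1=0$ and $F(t_1)=0$, and we use Lemma \ref{F}(a).

For $k\ge2$, the second group cuts out transversally the manifold
\[
y_1=\dots=y_{k-1}=0,\qquad(t_k,y_k)\in O_k ,
\]
on which $(t_1,\dots,t_{k-1},\theta)$ are coordinates. The equations of the third group with $j=k,k-1,\dots,2$ determine $t_{k-1},\dots,t_1$ successively, each with a nonzero derivative. They give exactly \eqref{chain}. The last equation, with $j=1$, becomes $E_k(\theta)=0$, and this zero is simple by Lemma \ref{F}(b).

By the inverse function theorem, a fixed small neighborhood of each limit configuration contains exactly one critical point for large $\ell$. The Hessian of $\Psi_k$ in the variables $(t_j,y_j,\mu_j)$ is invertible at this point. By symmetry, the Hessian has no mixed entries between these variables and the $x'_j$. Its block in the $x'_j$ is positive definite, by Proposition \ref{green}(iii) and because the second derivatives of $G$ at $(a_i,a_j)$ tend to zero. So the critical point is nondegenerate.

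By Propositions \ref{loc} and \ref{limit}, for large $\ell$ there are no other critical points, up to permutation, and there are none with $k>K$. The last assertion of the theorem follows from \eqref{curv} after a dilation, which preserves the number and the nondegeneracy of the critical points.
\end{proof}

To pass from critical points to solutions we use two known results.

\begin{ThmA}[{\cite[Theorem 1.1, Remark 1.2(c), Proposition 2.1]{KL}}]
Let $N\ge5$, and let $\Omega$ be strictly star-shaped. Let $u_n$ solve \eqref{BN} with $\e=\e_n\to0$, and suppose that $\|u_n\|_\infty\to\infty$. Then there are $k\ge1$ and a critical point $(a,\mu)$ of $\Psi_k$ such that \eqref{conc} holds along a subsequence.
\end{ThmA}

\begin{ThmB}[{\cite{MP}, \cite[Theorem 1.2]{CLP}}]
Let $N\ge5$, and let $(a,\mu)$ be a nondegenerate critical point of $\Psi_k$. Then \eqref{BN} has a family of solutions, defined for small $\e$, that satisfies \eqref{conc}. Suppose in addition that $N\ge6$, that $M_k(a)$ is positive definite, and that $\mu$ is the only vector for which $(a,\mu)$ is critical. Then any two sequences of solutions with the same $\e_n\to0$ that satisfy \eqref{conc} coincide for large $n$.
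\end{ThmB}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Let $N\ge6$, and let $\Omega$ be strictly star-shaped and nondegenerate. At a critical point of $\Psi_k$, equation \eqref{E1} gives, for every $\xi\in\R^k$,
\[
\langle M_k(a)\xi,\xi\rangle=\beta\sum_j\mu_j^{q-2}\xi_j^2+\sum_{i<j}G(a_i,a_j)\mu_i\mu_j\Big(\frac{\xi_i}{\mu_i}-\frac{\xi_j}{\mu_j}\Big)^2 .
\]
So $M_k(a)$ is positive definite. As $q\le1$, the function $\Psi_k(a,\cdot)$ is strictly convex, and $\mu$ is determined by $a$. Thus Theorem B applies in full to every critical point. By Theorem \ref{th1}, there are finitely many of them.

Every solution of \eqref{BN} satisfies $\|u\|_\infty^{4/(N-2)}\ge\lambda_1-\e$. A bounded sequence of solutions with $\e\to0$ would therefore converge, along a subsequence, to a positive solution for $\e=0$. This is excluded by \cite{P}. So Theorem A applies to every sequence of solutions with $\e\to0$.

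It follows that, for small $\e$, the only solutions are those given by Theorem B. Exactly $n_k(\Omega)$ of them have $k$ bubbles. Now Theorem \ref{th1} shows that (i) implies (ii), and Theorem \ref{th2} gives the converse.
\end{proof}

Corollary \ref{cor} follows by taking $K=1$, and by taking $n_1=1$, $n_k=2$ and all other $n_j=0$. Here we use that the critical points of $\Psi_1$ correspond to those of $R$, and are nondegenerate exactly when the latter are.

\section{Estimates for Green's function}\label{s5}

\begin{proof}[\textbf{Proof of Proposition \ref{green}}]
We obtain the estimates for $x=(x',z)$ and $\tilde x=(\tilde x',\tilde z)$ with $x',\tilde x'\in\frac14B$ and $|z|,|\tilde z|\le2K\ell+1$. All the error terms below are harmonic in $x$ and in $\tilde x$ on this set. Interior estimates then give the same bounds for their derivatives, so it is enough to bound the terms themselves.

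\emph{Step 1: truncation.} Let $\tilde h(z)=\zeta(z/\ell^2)h(z)$, where $\zeta\in C_c^\infty(\R^2)$ takes values in $[0,1]$ and equals $1$ on the unit disc. Let $\widetilde G$ be the Green's function of
\[
\widetilde\Omega=\{|x'|^2<r_0^2(1-\eta\tilde h(z))\}.
\]
The domains $\Omega_\ell$ and $\widetilde\Omega$ agree in $\{|z|<\ell^2\}$. Both lie in $2B\times\R^2$, whose Green's function is at most $Ce^{-|z-\tilde z|/2}$ when $|z-\tilde z|\ge1$. The maximum principle in the common part gives
\[
|G-\widetilde G|\le Ce^{-\ell^2/3}.
\]
This is negligible in all the estimates, so we may work with $\widetilde G$. Put $\omega=\eta\ell^2$. Then $\|\eta\tilde h\|_{C^1}\le C\omega$.

\emph{Step 2: proof of (i).} Let $\zeta_1(x')$ be a smooth radial function that vanishes on $\frac12B$ and equals $1$ near $\partial B$. The map
\[
(x',z)\mapsto\Big(x'+\zeta_1(x')\big(\sqrt{1-\eta\tilde h(z)}-1\big)x',\ z\Big)
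\]
is a diffeomorphism of $\C$ onto $\widetilde\Omega$. It turns Laplace's equation into $\operatorname{div}(A\nabla u)=0$. Here $A$ is symmetric, $A=I$ on $\frac12B\times\R^2$, and $|A-I|\le C\omega$.

In these coordinates, $v=\widetilde G(\cdot,\tilde x)-G_\C(\cdot,\tilde x)$ belongs to $H^1_0(\C)$ and solves
\begin{equation}\label{v}
-\operatorname{div}(A\nabla v)=\operatorname{div}\big((A-I)\nabla G_\C(\cdot,\tilde x)\big).
\end{equation}
On the support of $A-I$ we have $|\nabla G_\C(\cdot,\tilde x)|\le Ce^{-|z-\tilde z|}$.

We use a weighted estimate of Agmon type \cite{Ag}. For $L>0$, let
\[
\varphi=\min\{(1-\ell^{-1})|z-\tilde z|,\,L\},\qquad w=e^\varphi v .
\]
By the choice of $B$, $\int_\C w^2\le\int_\C|\nabla w|^2$. Therefore, for large $\ell$,
\[
\int_\C A\nabla v\cdot\nabla(e^{2\varphi}v)=\int_\C\big(A\nabla w\cdot\nabla w-w^2A\nabla\varphi\cdot\nabla\varphi\big)\ge\frac1\ell\int_\C|\nabla w|^2 .
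\]
By \eqref{v}, the left side is at most
\[
C\omega\,\big\|e^{-|z-\tilde z|/\ell}\big\|_{L^2(\C)}\|\nabla w\|_{L^2}\le C\omega\ell\,\|\nabla w\|_{L^2}.
\]
Letting $L\to\infty$, we get
\begin{equation}\label{agmon}
\big\|e^{(1-\ell^{-1})|z-\tilde z|}\,v\big\|_{H^1(\C)}\le C\omega\ell^2 .
\end{equation}
The function $v$ is harmonic in $\frac12B\times\R^2$, and $|z-\tilde z|\le C\ell$ in our range. Hence
\[
|v(x)|\le C\eta\ell^4e^{-|z-\tilde z|}.
\]
As $\eta\le Ce^{-\ell}$, this proves (i).

\emph{Step 3: proof of (ii).} From \eqref{v} we obtain
\[
v(x)=-\int_\C(A-I)\nabla G_\C(\cdot,\tilde x)\cdot\nabla G_\C(\cdot,x)-\int_\C(A-I)\nabla v\cdot\nabla G_\C(\cdot,x).
\]
The last integral is $O(\omega^2\ell^2)$ by \eqref{agmon}. In the first one, replacing $A-I$ by its part linear in $\eta$ costs $O(\omega^2)$. What remains is the first variation of Green's function, which is given by Hadamard's formula. To first order the boundary moves inwards by $\frac12r_0\eta\tilde h$, so
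\[
\widetilde G(x,\tilde x)-G_\C(x,\tilde x)=-\frac{r_0\eta}2\int_{\partial\C}\tilde h\,P(x,\cdot)P(\tilde x,\cdot)+O(\omega^2\ell^2).
\]
The remainder is $o(\eta)$. As $P$ decays exponentially, replacing $\tilde h$ by $h$ also costs $o(\eta)$. Setting $x=\tilde x=(0,z)$, we find
\[
R(0,z)=R_0+\gamma\eta\,(\mathcal P*h)(z)+o(\eta)\quad\text{in }C^2 .
\]
Since $\gamma\eta=2g(\ell)$, and $\|\mathcal P*h-V_\ell\|_{C^2(\R^2)}\to0$ by \eqref{b}, this is (ii).

\emph{Step 4: proof of (iii).} By (i), it suffices to consider $R_\C$, which depends only on $|x'|$. Hadamard's formula for a translation gives $\partial_{x_1}R_\C(x)=\int_{\partial\C}\nu_1P(x,\cdot)^2$. Hence
\[
\partial^2_{x_1}R_\C(0)=2\int_{\partial\C}\nu_1\,P(0,\cdot)\,\partial_{x_1}P(0,\cdot).
\]
Let $x^*$ be the reflection of $x$ in $\{x_1=0\}$. For $\xi\in\partial\C$ with $\xi_1>0$, the function $P(x,\xi)-P(x^*,\xi)$ is positive and harmonic in $\C\cap\{x_1>0\}$. It vanishes on $\{x_1=0\}$, so Hopf's lemma gives $\partial_{x_1}P(0,\xi)>0$. By symmetry, $\partial_{x_1}P(0,\xi)$ has the sign of $\nu_1(\xi)$. Thus $\partial^2_{x_1}R_\C(0)>0$.
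\end{proof}

\appendix
\section{Two elementary lemmas}\label{app}

\begin{Lem}\label{oval}
There are $\rho\in(0,\frac1{10}]$ and $W_*\in C_c^\infty(\R\times(0,\infty))$ such that $U_*(t,y)=\psi(y)+\delta t+W_*(t,y)$ has the following properties. The zero set of $\partial_yU_*$ is the union of $\{y=0\}$ and the circle $O=\{t^2+(y-2)^2=\rho^2\}$. Near $O$, the function $U_*$ equals
\[
Q(t,y)=\psi(2)-t+\tfrac13(y-2)^3+(y-2)(t^2-\rho^2).
\]
\end{Lem}

\begin{proof}
We have $\partial_yQ=t^2+(y-2)^2-\rho^2$, and $Q=\psi(2)+O(\rho)$ on the square $|t|,|y-2|\le2\rho$. Since $\psi(1)<\psi(2)<\psi(3)$, for small $\rho$ we can extend $Q$ from this square to a smooth function $\widetilde Q$ on $\{|t|\le2\rho\}$ such that
\[
\widetilde Q=\psi(y)+\delta t\ \text{ for }y\notin[1,3],\qquad\partial_y\widetilde Q>0\ \text{ for }y\in[1,3]\text{ with }|y-2|\ge2\rho .
\]
Take $\zeta\in C_c^\infty((-2\rho,2\rho))$ with values in $[0,1]$ and equal to $1$ for $|t|\le\frac32\rho$. Put
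\[
U_*=\zeta(t)\widetilde Q+(1-\zeta(t))(\psi(y)+\delta t).
\]
Where $0<\zeta<1$ and $y>0$, both $\widetilde Q$ and $\psi(y)+\delta t$ have positive $y$-derivative. So the cut-off creates no new zeros of $\partial_yU_*$.
\end{proof}

The next lemma is the usual approximation argument of Wiener.

\begin{Lem}\label{dense}
For every $W\in C_c^\infty(\R^2)$ and $\sigma>0$ there is $b\in C_c^\infty(\R^2)$ with $\|\mathcal P*b-W\|_{C^2(\R^2)}<\sigma$.
\end{Lem}

\begin{proof}
As $\mathcal P$ is even and decays exponentially, its Fourier transform $\widehat{\mathcal P}$ is real and analytic, with bounded derivatives. Since $\widehat{\mathcal P}(0)=1$, it is nonzero almost everywhere. For $\kappa>0$ define a real Schwartz function $b_\kappa$ by
\[
\widehat{b_\kappa}=\frac{\widehat W\,\widehat{\mathcal P}}{\widehat{\mathcal P}^2+\kappa}.
\]
By dominated convergence,
\[
\|\mathcal P*b_\kappa-W\|_{C^2}\le C\int_{\R^2}(1+|\xi|^2)\,|\widehat W|\,\frac{\kappa}{\widehat{\mathcal P}^2+\kappa}\,d\xi\to0\qquad\text{as }\kappa\to0 .
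\]
It remains to cut $b_\kappa$ off outside a large disc.
\end{proof}

\end{document}
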